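\documentclass[11pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\w}{\wedge}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Finsler-Einstein bundles are Hermitian-Einstein]{An elementary proof that Finsler-Einstein vector bundles are Hermitian-Einstein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feng, Liu and Wan that a Finsler-Einstein vector bundle over a closed K\"ahler manifold has an approximate Hermitian-Einstein structure and is semistable. One integral over the fibres of the projectivized bundle produces an exact Hermitian-Einstein metric. To verify this we need only Stokes' formula and a pointwise inequality.
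\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Over a closed K\"ahler manifold, the holomorphic vector bundles that carry Hermitian-Einstein metrics are exactly the polystable ones. Kobayashi \cite{Ko1} and L\"ubke \cite{Lu} deduced polystability from the metric, and the much deeper converse is the work of Donaldson \cite{Do1}, \cite{Do2} and of Uhlenbeck and Yau \cite{UY}. In \cite{Ko3}, Kobayashi formulated an Einstein condition for complex Finsler metrics and asked what it means algebraically, beginning with the following question.

\medskip
\noindent{\bf Problem.} \emph{Does the existence of a Finsler-Einstein metric force a holomorphic vector bundle to be semistable?}
\medskip

After a partial result in \cite{FLW0}, Feng, Liu and Wan gave a positive answer in \cite[Theorem 0.1]{FLW1} by showing that such a bundle has an approximate Hermitian-Einstein structure. They extend Donaldson's functional to Finsler metrics and bound it below by means of X.~Chen's approximate geodesics, which solve a family of complex Monge-Amp\`ere equations. The approximate structure then comes from Donaldson's heat flow.

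The same authors later obtained an exact Hermitian-Einstein metric \cite[Theorem 0.3]{FLW2}, by the simplest argument previously known to us. It rests on Berndtsson's curvature formula for adjoint direct images \cite{Be1}, \cite{Be2}, and hence on the Hodge theory of $\pb$ along the fibres of $P(E)$. See also \cite[Section 3]{Wan} and \cite{Wu} for the mean curvature of these direct images.

Here we reach the stronger conclusion without any of these tools. Throughout, $(M,\omega)$ is a closed K\"ahler manifold of dimension $n$, and $E\to M$ is a holomorphic vector bundle of rank $r$. A strongly pseudo-convex Finsler metric $G$ on $E$ gives each projective space $P(E_z)$ a K\"ahler form $\omega_{FS}$, the restriction of $\frac{\ii}{2\pi}\p\pb\log G$.

\begin{thm}\label{main}
Let $G$ be a Finsler-Einstein metric on $E$. Define a Hermitian metric $h$ on $E^*$ by
\begin{align}\label{h}
h(\xi,\eta)=\int_{P(E_z)}\frac{\xi(v)\overline{\eta(v)}}{G(z,v)}\,\omega_{FS}^{r-1},
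\qquad \xi,\eta\in E_z^*.
\end{align}
Then the dual metric $H=h^*$ on $E$ is Hermitian-Einstein. In particular, $E$ admits an $\omega$-approximate Hermitian-Einstein structure and is $\omega$-semistable.
\end{thm}

The Einstein condition makes the positive form $T=\omega_{FS}^{r-1}\w\omega^{n-1}$ closed, so $\p\pb$ can be moved inside the integral (\ref{h}) without differentiating the measure. Dropping a square then shows that the mean curvature of $H$ is at least the Einstein constant of $G$. Its average equals that constant by Stokes' formula, and so equality holds everywhere.

The existence statement is due to \cite{FLW2}, and our contribution is the proof. We also take from \cite{FLW2} and \cite[Section 3]{Wan} the plan of bounding the mean curvature of an $L^2$-metric from one side and then integrating over $M$. The metric (\ref{h}) is a standard one. To and Weng \cite{TW} gave a general formula for the curvature of such metrics, which Naumann \cite{Na} applied to projective bundles; we do not need that formula. Closest in spirit to our estimate is Xu Wang's appendix to \cite{Wan}, where the Einstein condition is read as a Hermitian-Einstein condition on a bundle of infinite rank. From that viewpoint, Proposition \ref{key} below is a form of the principle that curvature decreases in holomorphic subbundles.

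Section \ref{s1} fixes the notation. Section \ref{s2} contains the two facts that we need about forms on $P(E)$. In Section \ref{s3} we estimate the mean curvature of $H$ and prove Theorem \ref{main}.

\section{Preliminaries on Hermitian and Finsler vector bundles}\label{s1}

This section collects standard material, for which we refer to \cite{Ko2}, \cite{Ko3} and \cite{FLW0}.

Let $P(E)\to M$ be the bundle of lines in $E$, and let $E^o$ be the complement of the zero section. Forms on $M$ are pulled back to these spaces without change of notation. A form is \emph{horizontal} if it involves only the differentials $dz^\alpha,d\bar z^\beta$ of the base coordinates. Write $\omega=\ii g_{\alpha\bar\beta}dz^\alpha\w d\bar z^\beta$. For a horizontal form $\eta=\ii\eta_{\alpha\bar\beta}dz^\alpha\w d\bar z^\beta$, put $\tr_\omega\eta=g^{\alpha\bar\beta}\eta_{\alpha\bar\beta}$, so that
\begin{align}\label{trace}
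n\,\eta\w\omega^{n-1}=(\tr_\omega\eta)\,\omega^n.
\end{align}
For a function $f$ on $M$, put $\Delta f=\tr_\omega(\ii\p\pb f)$.

Integration along the fibres, written $\int_{P(E)/M}$, is linear over the forms on $M$ and preserves nonnegativity of forms of top degree. It commutes with $d$ by Stokes' formula and lowers bidegrees by $(r-1,r-1)$. Hence it commutes with $\p$ and $\pb$.

For a Hermitian metric $h$ on a holomorphic vector bundle over $M$, let $\nabla$ be the Chern connection, $R$ its curvature, and $K(h)=\tr_\omega(\ii R)$ the \emph{mean curvature}. This is a self-adjoint endomorphism, and $K(h^*)=-{}^tK(h)$. Every local holomorphic section $s$ satisfies the Bochner formula
\begin{align}\label{bochner}
\Delta\, h(s,s)=|\nabla s|^2-h(K(h)s,s).
\end{align}
Every vector over a point $z$ extends to a local holomorphic section with $\nabla s(z)=0$, as one sees in a normal frame at $z$.

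For a torsion-free coherent sheaf $\mathcal F\neq0$, set
\begin{align}\label{slope}
\lambda_{\mathcal F}=\frac{2\pi n}{\rank\mathcal F}\,
\frac{\int_Mc_1(\mathcal F)\w\omega^{n-1}}{\int_M\omega^n}.
\end{align}

\begin{defn}
A Hermitian metric $H$ on $E$ is \emph{Hermitian-Einstein} if $K(H)=\lambda I$ for a constant $\lambda$. Taking the trace and integrating then gives $\lambda=\lambda_E$. An \emph{$\omega$-approximate Hermitian-Einstein structure} is a family of Hermitian metrics $H_\epsilon$, $\epsilon>0$, with $\max_M|K(H_\epsilon)-\lambda_EI|<\epsilon$. The bundle $E$ is \emph{$\omega$-semistable} if $\lambda_{\mathcal F}\le\lambda_E$ for all nonzero coherent subsheaves $\mathcal F\subset\mathcal O(E)$.
\end{defn}

A \emph{strongly pseudo-convex Finsler metric} is a continuous function $G$ on $E$, smooth and positive on $E^o$, such that $G(z,tv)=|t|^2G(z,v)$ for $t\in\mathbb C$ and the matrix $(G_{i\bar j})$ is positive definite on $E^o$. Latin subscripts denote derivatives in the linear fibre coordinates $v^i$, Greek subscripts denote derivatives in the $z^\alpha$, and $(G^{i\bar j})$ is the inverse matrix. We write $F^+(E)$ for the set of these metrics. Homogeneity gives the Euler identities
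\begin{align}\label{euler}
G_{\bar j}\bar v^j=G,\qquad G_{i\bar j}v^i=G_{\bar j},\qquad G_{i\bar j}\bar v^j=G_i.
\end{align}
With $K_{i\bar j\alpha\bar\beta}=-G_{i\bar j\alpha\bar\beta}+G^{k\bar l}G_{i\bar l\alpha}G_{k\bar j\bar\beta}$, the \emph{Kobayashi curvature} of $G$ is the horizontal $(1,1)$-form on $P(E)$ given by
\begin{align}\label{Psi}
\begin{split}
\Psi&=\ii\,K_{i\bar j\alpha\bar\beta}\frac{v^i\bar v^j}{G}\,dz^\alpha\w d\bar z^\beta\\
&=-\frac{\ii}{G}\left(G_{\alpha\bar\beta}-G^{k\bar l}G_{\alpha\bar l}G_{k\bar\beta}\right)dz^\alpha\w d\bar z^\beta,
\end{split}
\end{align}
where the second line follows from (\ref{euler}).

\begin{defn}[Kobayashi \cite{Ko3}]
A metric $G\in F^+(E)$ is \emph{Finsler-Einstein}, with constant $\lambda\in\mathbb R$, if $\tr_\omega\Psi=\lambda$ on $P(E)$.
\end{defn}

A Hermitian metric $H$ defines the element $v\mapsto H(v,v)$ of $F^+(E)$. In this case $K_{i\bar j\alpha\bar\beta}$ is the Chern curvature tensor, so
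\begin{align}\label{herm}
\tr_\omega\Psi(H)=\frac{H(K(H)v,v)}{H(v,v)}.
\end{align}

For $G\in F^+(E)$, define two real $(1,1)$-forms on $P(E)$ by
\begin{align}\label{Xi}
\Xi=\frac{\ii}{2\pi}\p\pb\log G,\qquad \omega_{FS}=\Xi+\frac{1}{2\pi}\Psi.
\end{align}
The next fact is well known (cf.\ \cite{FLW0}), and we include its proof.

\begin{lemma}\label{dec}
The form $\omega_{FS}$ is semipositive of rank $r-1$ and is positive on the fibres of $P(E)$. In particular, $\omega_{FS}^r=0$.
\end{lemma}

\begin{proof}
Work on $E^o$ and put $\delta v^i=dv^i+G^{i\bar l}G_{\alpha\bar l}dz^\alpha$. Completing the square and using (\ref{euler}), we get
\[
\ii\p\pb G=-G\Psi+\ii G_{i\bar j}\,\delta v^i\w\delta\bar v^j,\qquad \p G=G_i\,\delta v^i.
\]
Hence
\[
2\pi\omega_{FS}=\ii\,G^{-2}\left(GG_{i\bar j}-G_iG_{\bar j}\right)\delta v^i\w\delta\bar v^j.
\]
By (\ref{euler}) and the Cauchy-Schwarz inequality for $(G_{i\bar j})$, the matrix in parentheses is semipositive with kernel $\mathbb Cv$.
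\end{proof}

\section{A closed positive form on $P(E)$}\label{s2}

In this section we express the Einstein condition through closed forms. For $G\in F^+(E)$ and $\lambda\in\mathbb R$, consider the closed $(1,1)$-form
\begin{align}\label{Theta}
\Theta=\Xi+\frac{\lambda}{2\pi n}\,\omega
=\omega_{FS}-\frac1{2\pi}\Big(\Psi-\frac\lambda n\,\omega\Big).
\end{align}
The first lemma is the usual reason why the Einstein constant is topological (cf.\ \cite[Proposition 1.3]{FLW2}).

\begin{lemma}\label{mean}
For fixed $\lambda$, the integral
\[
\int_{P(E)}(\tr_\omega\Psi-\lambda)\,\omega_{FS}^{r-1}\w\omega^n
\]
has the same value for all $G\in F^+(E)$.
\end{lemma}

\begin{proof}
We have $\omega_{FS}^r=0$, and horizontal forms of degree greater than $2n$ vanish. So only one term survives in the binomial expansion of $\Theta^r\w\omega^{n-1}$, and (\ref{trace}) gives
\[
\Theta^r\w\omega^{n-1}=-\frac{r}{2\pi n}(\tr_\omega\Psi-\lambda)\,\omega_{FS}^{r-1}\w\omega^n.
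\]
If $G'\in F^+(E)$, then $\log(G'/G)$ is a smooth function on $P(E)$. Thus replacing $G$ by $G'$ changes $\Theta$ by an exact form, and Stokes' formula applies.
\end{proof}

\begin{lemma}\label{closed}
If $G$ is Finsler-Einstein with constant $\lambda$, then the form $T=\omega_{FS}^{r-1}\w\omega^{n-1}$ satisfies
\begin{align}\label{T}
\p T=\pb T=0,\qquad -2\pi n\,\Xi\w T=\lambda\,\omega\w T.
\end{align}
\end{lemma}

\begin{proof}
By (\ref{trace}) and (\ref{Theta}), the Einstein condition says that
\[
\omega_{FS}\w\omega^{n-1}=\Theta\w\omega^{n-1}.
\]
Replacing one factor at a time, we get $\omega_{FS}^k\w\omega^{n-1}=\Theta^k\w\omega^{n-1}$ for every $k$. The case $k=r-1$ shows that $T$ is closed. As $T$ has pure type, $\p T=\pb T=0$. The case $k=r$ shows that $\Theta\w T=0$, which is the second identity.
\end{proof}

\section{A Hermitian-Einstein metric on $E$}\label{s3}

In this section $G$ is Finsler-Einstein with constant $\lambda$, and $h$ is given by (\ref{h}). The integrand in (\ref{h}) is unchanged when $v$ is rescaled, and $\omega_{FS}^{r-1}$ is a volume form on each fibre. So $h$ is a smooth Hermitian metric on $E^*$.

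\begin{prop}\label{key}
The dual metric $H=h^*$ satisfies $K(H)\ge\lambda I$.
\end{prop}

\begin{proof}
Let $\xi$ be a holomorphic section of $E^*$ over an open set $U\subset M$, and consider the smooth function $u=|\xi(v)|^2/G$ on $P(E)|_U$. If $e$ is a local holomorphic frame of the tautological line bundle of $P(E)$, then $u=|f|^2\exp(-\varphi)$, where $f=\xi(e)$ is holomorphic and $\varphi=\log G(e)$. With $\theta=\p f-f\p\varphi$, differentiation gives
\begin{align}\label{square}
\ii\p\pb u=\exp(-\varphi)\,\ii\,\theta\w\bar\theta-2\pi u\,\Xi.
\end{align}
The top degree form $\ii\,\theta\w\bar\theta\w T$ is a product of semipositive $(1,1)$-forms by Lemma \ref{dec}, so it is nonnegative. Multiplying (\ref{square}) by $nT$ and using both parts of (\ref{T}), we obtain
\[
n\ii\p\pb(uT)=n\ii\p\pb u\w T\ \ge\ -2\pi n\,u\,\Xi\w T=\lambda\,\omega\w uT.
\]
Now integrate along the fibres. Since $\int_{P(E)/M}uT=h(\xi,\xi)\,\omega^{n-1}$ and $d\omega=0$, the result is
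\begin{align}\label{sub}
\Delta\,h(\xi,\xi)\ge\lambda\,h(\xi,\xi).
\end{align}

Given $z\in M$, choose $\xi$ with an arbitrary value at $z$ and with $\nabla\xi(z)=0$. Then (\ref{bochner}) and (\ref{sub}) give $-h(K(h)\xi,\xi)\ge\lambda\,h(\xi,\xi)$ at $z$. So all eigenvalues of $K(H)=-{}^tK(h)$ are at least $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The integral in Lemma \ref{mean} vanishes for $G$, so it also vanishes for $H$. By (\ref{herm}), this means that
\[
\int_{P(E)}\frac{H\big((K(H)-\lambda I)v,v\big)}{H(v,v)}\;\omega_{FS}(H)^{r-1}\w\omega^n=0.
\]
The integrand is nonnegative by Proposition \ref{key}, and $\omega_{FS}(H)^{r-1}\w\omega^n$ is a volume form. Therefore $K(H)=\lambda I$. Thus $H$ is Hermitian-Einstein, $\lambda=\lambda_E$, and the constant family $H_\epsilon=H$ is an $\omega$-approximate Hermitian-Einstein structure.

That a Hermitian-Einstein bundle is semistable is classical \cite{Ko1}, \cite{Lu}. For completeness we recall the argument of \cite[Chapter V, \S8]{Ko2}. Let $\mathcal F\subset\mathcal O(E)$ be coherent of rank $p>0$, and let $L=(\bigwedge^p\mathcal F)^{**}$ be its determinant line bundle. The inclusion induces a holomorphic section $s\not\equiv0$ of $\bigwedge^pE\otimes L^{-1}$. By solving one Poisson equation on $M$, we can give $L$ a metric of constant mean curvature, and this constant is $p\lambda_{\mathcal F}$. Then $\bigwedge^pE\otimes L^{-1}$ has mean curvature $p(\lambda_E-\lambda_{\mathcal F})I$. Integrating (\ref{bochner}) yields
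\[
p(\lambda_E-\lambda_{\mathcal F})\int_M|s|^2\,\omega^n=\int_M|\nabla s|^2\,\omega^n\ge0.
\]
Hence $\lambda_{\mathcal F}\le\lambda_E$, and $E$ is $\omega$-semistable.
\end{proof}

\begin{rem}
The saving over \cite{FLW2} comes from the direction of the inequality. Berndtsson's theorem bounds the curvature of a direct image from \emph{below}, and this requires controlling a second fundamental form by $\pb$-theory on the fibres. Proposition \ref{key} bounds the mean curvature of $E^*$, the direct image of $\mathcal O_{P(E)}(1)$, from \emph{above}. For this it is enough to discard the square in (\ref{square}), provided that one integrates against the closed form $T$. Since the average of the mean curvature is fixed, a bound from either side proves the theorem.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Be1} B. Berndtsson, \emph{Curvature of vector bundles associated to holomorphic fibrations}, Ann. of Math. (2) \textbf{169} (2009), 531--560.

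\bibitem{Be2} B. Berndtsson, \emph{Strict and non strict positivity of direct image bundles}, Math. Z. \textbf{269} (2011), 1201--1218.

\bibitem{Do1} S. K. Donaldson, \emph{Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. (3) \textbf{50} (1985), 1--26.

\bibitem{Do2} S. K. Donaldson, \emph{Infinite determinants, stable bundles and curvature}, Duke Math. J. \textbf{54} (1987), 231--247.

\bibitem{FLW0} H. Feng, K. Liu and X. Wan, \emph{Chern forms of holomorphic Finsler vector bundles and some applications}, Internat. J. Math. \textbf{27} (2016); arXiv:1507.01216.

\bibitem{FLW1} H. Feng, K. Liu and X. Wan, \emph{A Donaldson type functional on a holomorphic Finsler vector bundle}, Math. Ann. \textbf{369} (2017); arXiv:1507.01217.

\bibitem{FLW2} H. Feng, K. Liu and X. Wan, \emph{Geodesic-Einstein metrics and nonlinear stabilities}, Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1710.10243.

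\bibitem{Ko1} S. Kobayashi, \emph{Curvature and stability of vector bundles}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{58} (1982), 158--162.

\bibitem{Ko2} S. Kobayashi, \emph{Differential Geometry of Complex Vector Bundles}, Iwanami Shoten and Princeton University Press, 1987.

\bibitem{Ko3} S. Kobayashi, \emph{Complex Finsler vector bundles}, in: Finsler Geometry (Seattle, WA, 1995), Contemp. Math. \textbf{196}, Amer. Math. Soc., 1996, 145--153.

\bibitem{Lu} M. L\"ubke, \emph{Stability of Einstein-Hermitian vector bundles}, Manuscripta Math. \textbf{42} (1983), 245--257.

\bibitem{Na} P. Naumann, \emph{An approach to Griffiths conjecture}, arXiv:1710.10034.

\bibitem{TW} W.-K. To and L. Weng, \emph{$L^2$-metrics, projective flatness and families of polarized abelian varieties}, Trans. Amer. Math. Soc. \textbf{356} (2004), 2685--2707.

\bibitem{UY} K. Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. \textbf{39} (1986), S257--S293.

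\bibitem{Wan} X. Wan, \emph{Remarks on the geodesic-Einstein metrics of a relative ample line bundle} (with an appendix by X. Wang), arXiv:1808.06435.

\bibitem{Wu} K.-R. Wu, \emph{Mean curvature of direct image bundles}, arXiv:2508.00820.

\end{thebibliography}

\end{document}
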